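\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Undecidability of the entropy structure]{Undecidability of the entropy structure of cross-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

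\begin{abstract}
We prove that no algorithm decides whether a parabolic cross-diffusion system has an entropy, even if the number of species is fixed and the diffusion matrix is an affine function of the volume fractions. More precisely, for every recursively enumerable set $S\subset\N$, we construct a line of positively stable affine matrices $A_\tau(u)$ on the simplex such that $A_\tau$ has a smooth entropy unless $1/\tau\in S$, in which case no strictly convex density yields a Lyapunov functional. In particular, the entropy structure cannot be characterized by finitely many polynomial conditions on the coefficients. Entropies that are strictly dissipated up to the boundary of the simplex can be found by a finite search whenever they exist, but their existence is undecidable too, both for affine matrices and for systems $\pa_tu=\Delta F(u)$ with polynomial $F$ and $29$ species. As an application, we show that convergence to equilibrium is undecidable for reaction-free systems with an affine relation between gradients and fluxes.
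\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Much of the large-data theory of cross-diffusion systems starts from an entropy. Once an entropy is known, there are general methods that turn it into gradient bounds, global weak solutions, and decay rates \cite{Jue15}. The entropy itself is usually found by physical reasoning or by a fortunate ansatz. This raises the question in the title of \cite{ChJu21}: when does a cross-diffusion system have an entropy structure? One would like to read the answer from the coefficients. We show that no algorithm can do this.

The systems in question are
\begin{align}\label{1.eq}
  \pa_t u = \diver(A(u)\na u), \qquad
  u(x,t)\in\dom=\Big\{u\in\R^n:u_i>0,\ \sum_{i=1}^nu_i<1\Big\},
\end{align}
with periodic or no-flux boundary conditions. We assume that $A(u)$ is {\em positively stable}, i.e., its spectrum lies in the open right half-plane. For $h\in C^2(\dom)$, smooth solutions satisfy
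\begin{align}\label{1.ei}
  \frac{\dd}{\dd t}\int h(u)\dd x
  = -\sum_{k}\int E_h(u,\pa_{x_k}u)\dd x, \qquad
  E_h(u,\xi):=\xi^T\na^2h(u)A(u)\xi.
\end{align}
As in \cite{CJZ26}, a convex function $h$ is an {\em entropy} (density) if $E_h(u,\xi)>0$ for all $u\in\dom$ and $\xi\neq0$. We call it a {\em uniform entropy} if $h\in C^2(\overline\dom)$ and this inequality holds for all $u\in\overline\dom$. A {\em weak entropy} is a strictly convex function $h\in C^2(\dom)$ with $E_h\ge0$. Every entropy of a positively stable matrix is a weak entropy.

The natural test class consists of the {\em affine} matrices, whose entries are polynomials of degree at most one in $u$. The Shigesada--Kawasaki--Teramoto (SKT), Busenberg--Travis, and thin-film solar-cell models have affine matrices, and for the Maxwell--Stefan model, the inverse $A^{-1}$ is affine; see \cite{CJZ26} for these models. A second standard class consists of the systems in {\em Laplacian form} $\pa_tu=\Delta F(u)$, for which $A=\D F$; see \cite{LeMo17}.

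The known criteria concern special matrices or special entropies. A constant matrix has an entropy with positive definite Hessian exactly when it is positively stable \cite{ChJu21}. For the SKT model, detailed balance or weak cross diffusion is sufficient \cite{CDJ18}, and for three species, Du and Huang \cite{DuHu26} characterized the coefficients that admit an entropy of Boltzmann type. Chen, J\"ungel, and Zhang \cite{CJZ26} studied entropies for which $\na^2hA$ is symmetric. They reduced the two-species case to a transport system, characterized the separable case, and found positively stable matrices without any entropy. The general problem, with no symmetry imposed, is left open in their work. For scalar higher-order equations, J\"ungel and Matthes \cite{JuMa06} turned the search for entropies within given families into a polynomial decision problem. Since positive stability of a polynomial matrix on $\dom$ is decidable by quantifier elimination, one might hope for a similar procedure here.

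We prove the following results. All matrices that serve as inputs of a decision problem have rational coefficients.
\begin{itemize}
\item For every recursively enumerable set $S\subset\N$, there is a family $A_\tau=A^0+\tau A^1$, $0\le\tau\le1$, of positively stable affine matrices such that $A_\tau$ has an entropy if $\tau\notin\{1/k:k\in S\}$ and has no weak entropy otherwise (Theorem \ref{thm.open}).
\item Hence, for some fixed $n$, the existence of an entropy is undecidable for affine $n\times n$ matrices, and it is not a semialgebraic condition on the coefficients (Corollary \ref{cor.open}). The degree is optimal, because the problem is decidable for constant matrices.
\item If a polynomial matrix has a uniform entropy, a finite search produces one. However, the existence of a uniform entropy is undecidable, both for affine matrices and for polynomial systems in Laplacian form with $n=29$. The degree of the simplest polynomial uniform entropy has no computable bound (Theorem \ref{thm.closed}, Corollary \ref{cor.closed}).
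\item For the systems $\pa_tu+\diver J=0$, $\na u=-A_\tau(u)J$, either all classical solutions that stay away from $\pa\dom$ converge exponentially to constants, or there is a periodic travelling wave. No algorithm tells which case occurs (Corollary \ref{cor.time}). Thus, the difficulty does not come from our particular definition of an entropy.
\end{itemize}

The proofs rest on matrices that we call {\em marginal}. Such a matrix has a convex function $h_*$ with $E_{h_*}\ge0$, where equality holds only on a set $Z$ and in one direction $\nu(u)$. We show that $h_*$ can be corrected to an entropy if the orbits of the vector field $A\nu$ leave $Z$, and that a trapped orbit rules out any entropy. The second statement extends the closed-orbit obstruction of \cite{CJZ26}, in which $\nu$ is constant. The central step is to realize a prescribed flow by a marginal matrix. The difficulty is that the entropy production has to vanish exactly on $Z$ and be nonnegative on a full convex set, while the entries of $A$ are only affine. The explicit matrix \eqref{4.aff} achieves this. We then encode Diophantine equations in resonances of harmonic oscillators, and Turing machines in the monodromy of a linear differential equation.

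The closest undecidability results concern ordinary differential equations. Korda \cite{Kor26} proved that Lyapunov stability of polynomial vector fields is undecidable, and Shevchenko, Liu, and Liu \cite{SLL26} proved the same for global asymptotic stability of homogeneous fields. A Lyapunov function satisfies one scalar first-order inequality, whereas an entropy satisfies a matrix inequality for its Hessian, and our proofs do not use these results. From computability theory, we use the theorems of Davis--Putnam--Robinson--Matiyasevich and of Hooper, and Tarski's decision method. Our matrices are designed for the purpose. We do not settle the decision problem within the SKT family, for two or three species, or under the additional requirement that $\na^2hA$ be symmetric.

Section \ref{sec.prep} contains two auxiliary lemmas. In Section \ref{sec.crit}, we relate the entropies of marginal matrices to orbits, and in Section \ref{sec.real}, we construct marginal matrices. The two main theorems are proved in Sections \ref{sec.open} and \ref{sec.closed}, and their consequences in Section \ref{sec.cons}.

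%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{sec.prep}

We write $\N=\{1,2,\ldots\}$ and identify $\C$ with $\R^2$. Polytopes and simplices are open, bounded, and nonempty. An object is {\em rational} if it is described by rational coefficients. A {\em forward orbit} of a vector field is a solution defined for all $t\ge0$.

Three standard facts will be used. First, an affine change of variables $u\mapsto Tu+u_0$ replaces $A$ by $TAT^{-1}$. It preserves positive stability, the three notions of entropy, and the affine and Laplacian forms. We may therefore work on any rational simplex. Second, if $A$ is positively stable, $H$ is symmetric, and $\sym(HA)$ is positive definite, then $H$ is positive definite by Lyapunov's theorem. So convexity follows from $E_h>0$. Third, the truth of first-order statements about polynomial inequalities with rational coefficients is decidable \cite{Tar51}.

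The next lemma is classical; compare \cite[Sec.~6.4]{DuHo72}.

\begin{lemma}\label{lem.lyap}
Let $X$ be a smooth vector field on $\R^m$, and let $K$ be a compact set that contains no forward orbit of $X$. Then there exists $\phi\in C^\infty(\R^m)$ with $X\cdot\na\phi>0$ on $K$.
\end{lemma}

\begin{proof}
After a cutoff away from $K$, the flow $\Phi_t$ of $X$ is complete. For $z_0\in K$, choose $T>0$ with $\Phi_T(z_0)\notin K$ and a bump function $\chi\ge0$ with $\chi(z_0)>0$ and $\Phi_T(\operatorname{supp}\chi)\cap K=\emptyset$. The function $\phi_0=\int_0^T\chi\circ\Phi_{-t}\,\dd t$ satisfies $X\cdot\na\phi_0=\chi-\chi\circ\Phi_{-T}=\chi$ on $K$. By compactness, a finite sum of such functions has the required property.
\end{proof}

\begin{lemma}[Sections of simplices]\label{lem.simplex}
Let $n\ge d$, and let $P\subset\R^d$ be a rational polytope defined by at most $n+1$ inequalities. One can compute a rational simplex $\dom_0\subset\R^n$ such that the sections of $\dom_0$ and $\overline\dom_0$ by $\R^d\times\{0\}$ are $P$ and $\overline P$, respectively.
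\end{lemma}

\begin{proof}
Repeating inequalities if necessary, write $P=\{\ell_0,\ldots,\ell_n>0\}$ with affine functions $\ell_j$. Since $P$ is bounded, some combination of the gradients $\na\ell_j$ with positive rational weights vanishes. Thus, we may assume that $\sum_j\ell_j=1$. The map $(\ell_1,\ldots,\ell_n):\R^d\to\R^n$ is injective, since $P$ contains no line. Extend it to a rational affine bijection of $\R^n$, and let $\dom_0$ be the preimage of the standard simplex.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Entropies and trapped orbits}\label{sec.crit}

\subsection{Marginal matrices}

We split the variables as $u=(y,z,u')\in\R\times\R^m\times\R^l$ and let $\dom_0$ be a simplex on which $|y|\le1/2$. Let $X$ be a polynomial vector field on $\R^m$, let $N(u)$ be a polynomial map that has $y$ among its components, and let $\alpha\in\{0,1\}$. For a vector $\xi=(\xi_y,\xi_z,\xi')$, we set
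\begin{align}\label{3.norm}
  s=\xi_y,\qquad \nu(u)=(1,\alpha z,0),\qquad
  [\xi]^2=|\xi-s\nu(u)|^2+s^2|N(u)|^2.
\end{align}
The seminorm $[\xi]$ depends on $u$. It vanishes for $\xi\ne0$ exactly when $\xi$ is parallel to $\nu(u)$ and $u$ belongs to
\begin{align*}
  Z=\{u\in\overline\dom_0:N(u)=0\}.
\end{align*}
We denote by $K\subset\R^m$ the image of $Z$ under $u\mapsto z$. A polynomial matrix $A$ is called {\em marginal} if there are constants $c_*,C>0$ and a smooth function $h_*$ such that, on $\overline\dom_0$,
\begin{align}
  &\na^2h_*>0,\qquad E_{h_*}(u,\xi)\ge c_*[\xi]^2, \label{H1}\\
  &|A(u)\nu(u)-(0,X(z),0)|\le C|N(u)|. \label{H2}
\end{align}

A marginal matrix always has the weak entropy $h_*$. To obtain matrices without weak entropies, we add two species $r\in\C$ that do not act on the others. With $\beta=\ii-\alpha$, let
\begin{align}\label{3.ext}
  \widehat A(u,r)(\xi,\zeta)=\big(A(u)\xi,\ (1+\beta y)\zeta+\beta r\xi_y\big),
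  \qquad \zeta\in\C.
\end{align}
The new rows are affine and form the derivative of $(1+\beta y)r$. Hence, $\widehat A$ is affine or in Laplacian form if $A$ is. We pick one of the affine functions $\ell_0>0$ that define $\dom_0$ and consider $\widehat A$ on the simplex
\begin{align*}
  \widehat\dom=\{(u,r):u\in\dom_0,\ \re r>0,\ \im r>0,\ \re r+\im r<\ell_0(u)\}.
\end{align*}
The entropy production with respect to $\widehat A$ is denoted by $\widehat E_h$.

\subsection{Existence and non-existence}

\begin{proposition}[Orbit criterion]\label{prop.crit}
Let $A$ be marginal.
\begin{enumerate}[label=\rm(\roman*)]
\item For $u\in\overline\dom_0$, the matrix $\widehat A(u,r)$ is positively stable unless $u\in Z$ and $X(z)=0$.
\item Let $z(t)$ be a forward orbit of $X$ such that, for some fixed $u'$, the curve $u(t)=(0,z(t),u')$ stays in a compact subset of $Z\cap\dom_0$. Then $\widehat A$ has no weak entropy.
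\item If $K$ contains no forward orbit of $X$, then $\widehat A$ has a uniform entropy.
\item Let $\kappa:\R^m\to\R^k$ be linear with $|\kappa X(z)|\le C|N(u)|$ on $\overline\dom_0$, and let $U\subset\R^k$ be an open set that contains $\kappa z$ for all $u\in Z\cap\dom_0$. If none of the sets $K\cap\kappa^{-1}(\omega)$, $\omega\in U$, contains a forward orbit of $X$, then $\widehat A$ has an entropy that is smooth on the closure of $\widehat\dom$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\em Step 1: Proof of {\rm(i)}.}
The matrix $\widehat A$ is block triangular and $\re(1+\beta y)\ge1/2$, so it suffices to consider $A$. If $A\xi=\lambda\xi$ for a complex vector $\xi\ne0$, then
\begin{align*}
  (\re\lambda)\,\bar\xi^T\na^2h_*\xi
  =E_{h_*}(u,\re\xi)+E_{h_*}(u,\im\xi)
  \ge c_*\big([\re\xi]^2+[\im\xi]^2\big).
\end{align*}
Thus, $\re\lambda>0$ unless $u\in Z$ and $\xi$ is a multiple of $\nu$. In that case, \eqref{H2} gives $(0,X,0)=\lambda\nu$, so that $\lambda=0$ and $X=0$.

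{\em Step 2: Proof of {\rm(ii)}.}
Let $h\in C^2(\widehat\dom)$ satisfy $\widehat E_h\ge0$, and let $\Gamma$ be the closure of the curve $u(t)$. Choose a closed disc $O\subset\C$ with $\Gamma\times O\subset\widehat\dom$, and let $O'$ be the concentric open disc with one third of the radius. For $r_0,c\in O'$, set
\begin{align*}
  r(t)=c+(r_0-c)e^{\ii t}\in O,\qquad
  \widehat u=(u,r),\qquad
  \widehat\xi=(\nu(u),\alpha r-\ii c).
\end{align*}
By \eqref{H2} and \eqref{3.ext},
\begin{align}\label{3.orbit}
  \frac{\dd\widehat u}{\dd t}=\widehat A(\widehat u)\widehat\xi,\qquad
  \frac{\dd\widehat\xi}{\dd t}=\alpha\frac{\dd\widehat u}{\dd t}.
\end{align}
Consequently,
\begin{align*}
  \frac{\dd}{\dd t}\big(\na h(\widehat u)\cdot\widehat\xi-\alpha h(\widehat u)\big)
  =\widehat E_h(\widehat u,\widehat\xi)\ge0.
\end{align*}
The function in parentheses is bounded, so the right-hand side is integrable over $(0,\infty)$. It is also uniformly continuous in $t$ and therefore tends to zero. Let $u^*\in\Gamma$ be an accumulation point of the sequence $u(2\pi j)$. Since $r(2\pi j)=r_0$, we obtain
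\begin{align*}
  \widehat E_h\big((u^*,r_0),(\nu(u^*),\alpha r_0-\ii c)\big)=0
  \quad\mbox{for all }r_0,c\in O'.
\end{align*}
The zeros of a positive semidefinite quadratic form make up a linear space. Varying $c$, we see that this space contains all vectors $(0,\zeta)$. As $\widehat A(u^*,r_0)(0,\zeta)=(0,\zeta)$, it follows that $\na_r^2h(u^*,r_0)=0$ for all $r_0\in O'$. So $h$ is affine on $\{u^*\}\times O'$ and not strictly convex.

{\em Step 3: A correction of $h_*$.}
Assume the hypotheses of (iv) and fix $\omega\in U$. By Lemma \ref{lem.lyap} and compactness, there are $\phi\in C^\infty(\R^m)$ and $\psi\in C_c^\infty(U)$ such that $\psi(\omega)\neq0$ and $X\cdot\na\phi>0$ on $K\cap\kappa^{-1}(\operatorname{supp}\psi)$. Again by compactness, there are $c,C>0$ such that
\begin{align}\label{3.phi}
  X\cdot\na\phi\ge 2c-C|N|^2
  \quad\mbox{for }u\in\overline\dom_0\mbox{ with }\kappa z\in\operatorname{supp}\psi.
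\end{align}
We write $\psi$ for $\psi(\kappa z)$ and define $f=\psi^4\phi$ and $g(u)=yf(z)$. Then
\begin{align*}
  |\na f|+|\na^2f|\le C\psi^2,\qquad
  X\cdot\na f=\psi^4X\cdot\na\phi+O(\psi^2|N|).
\end{align*}
Let $\eta=A\xi$. It follows from \eqref{3.norm} and \eqref{H2} that
\begin{align*}
  \eta=s(0,X,0)+O([\xi]),\qquad |\xi|+|\eta|\le C(|s|+[\xi]),\qquad
  |y||\xi|\le C[\xi].
\end{align*}
Therefore,
\begin{align*}
  E_g&=s\na f\cdot\eta_z+\eta_y\na f\cdot\xi_z+y\,\xi_z^T\na^2f\,\eta_z\\
  &=s^2\psi^4X\cdot\na\phi+O\big(\psi^2|s|[\xi]+[\xi]^2\big)
  \ge c\psi^4s^2-C[\xi]^2,
\end{align*}
where the last step uses \eqref{3.phi} and Young's inequality.

Choose countably many such functions $g_j$, with cutoffs $\psi_j$ and constants $c_j$, $C_j$, such that the sets $\{\psi_j\ne0\}$ cover $U$. Take $\eps_j>0$ so small that $\sum_j\eps_jC_j\le c_*/2$ and that $h_1=h_*+\sum_j\eps_jg_j$ converges in $C^\infty(\overline\dom_0)$. Then
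\begin{align}\label{3.h1}
  E_{h_1}\ge\frac{c_*}{2}[\xi]^2+s^2\sum_j\eps_jc_j\psi_j^4.
\end{align}
If $u\in\dom_0$, $\xi\ne0$, and $[\xi]=0$, then $s\neq0$ and $\kappa z\in U$, so the last term is positive. Hence, $E_{h_1}$ is positive definite in $\dom_0$.

{\em Step 4: The variable $r$.}
For $\chi\in C_c^\infty(\dom_0)$, let $g=\frac12\chi(u)^2|r|^2$. The production $\widehat E_g$ vanishes for $u\notin\operatorname{supp}\chi$. On $\operatorname{supp}\chi$, the bound $\re(1+\beta y)\ge1/2$ gives
\begin{align*}
  \widehat E_g\ge\tfrac12\chi^2|\zeta|^2-C|\chi||\zeta||\xi|-C|\xi|^2
  \ge\tfrac14\chi^2|\zeta|^2-C'E_{h_1}(u,\xi).
\end{align*}
We cover $\dom_0$ by countably many sets $\{\chi_j\ne0\}$ and add the corresponding functions to $h_1$, with small weights as in Step 3. The sum $h$ is smooth up to the boundary, and $\widehat E_h$ is positive definite in $\widehat\dom$. The field $X$ does not vanish at points of $Z\cap\dom_0$, since a zero would be a forward orbit. By (i), $\widehat A$ is positively stable in $\widehat\dom$, so $h$ is convex. This proves (iv).

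For (iii), we repeat Steps 3 and 4 with $\psi\equiv1$ and $\chi\equiv1$, applying Lemma \ref{lem.lyap} to $K$. Now the right-hand side of \eqref{3.h1} is positive definite on $\overline\dom_0$, and $\widehat E_h$ is positive definite on the closure of $\widehat\dom$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Construction of marginal matrices}\label{sec.real}

Both constructions use an auxiliary variable $p\in\R^m$ and the function
\begin{align*}
  h_0(y,z,p)=\tfrac12(y^2+|z|^2+|p|^2)+y\,z\cdot p.
\end{align*}
For any vectors $\xi$, $\eta$ and $s=\xi_y$, we have
\begin{align}
  \xi^T\na^2h_0\,\eta
  &=s(\eta_y+z\cdot\eta_p+p\cdot\eta_z)+\xi_z\cdot\eta_z+\xi_p\cdot\eta_p+R,
  \label{4.h0}\\
  R&=\eta_y(z\cdot\xi_p+p\cdot\xi_z)+y(\xi_z\cdot\eta_p+\xi_p\cdot\eta_z).\nonumber
\end{align}
We work in the ball $|u|\le\rho\le1/2$ and write $a\simeq b$ if $a-b=O(\rho[\xi]^2)$. In the next two lemmas, all implied constants are absolute. In particular, they do not depend on $m$.

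\subsection{Affine matrices}

Let $B(z)$ be a skew-symmetric $m\times m$ matrix that depends linearly on $z$ and satisfies $|B(a)b|\le|a||b|$ for all $a,b\in\R^m$. Set $X(z)=B(z)z$, and let $\Pi$ be an orthogonal projection in $\R^m$. We use the variables $u=(y,z,p,v)\in\R^{2m+2}$ and define $\eta=A(u)\xi$ by
\begin{equation}\label{4.aff}
\begin{aligned}
  \eta_y&=(\Pi z-p)\cdot\xi_z-z\cdot\xi_p-2y\xi_v,\\
  \eta_z&=(p-z)\xi_y+\xi_z+B(z)\xi_z,\\
  \eta_p&=z\xi_y-(1+y)\xi_z+B(\xi_z)p+\xi_p-z\xi_v,\\
  \eta_v&=y\xi_y+\xi_v.
\end{aligned}
\end{equation}
The entries of $A$ are affine in $u$.

\begin{lemma}\label{lem.aff}
There is an absolute constant $\rho>0$ such that the matrix \eqref{4.aff} is marginal on every simplex in $\{|u|\le\rho\}$, with $\alpha=1$, $N=(y,p,\Pi z)$, and $h_*=e^v(1+h_0)$.
\end{lemma}

\begin{proof}
Let $\theta=\xi_z-sz$. Then
\begin{align*}
  [\xi]^2=|\theta|^2+|\xi_p|^2+\xi_v^2+s^2(y^2+|p|^2+|\Pi z|^2),
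\end{align*}
and \eqref{4.aff} becomes $\eta_v=sy+\xi_v$ and
\begin{equation}\label{4.eta}
\begin{aligned}
  \eta_y&=(\Pi z-p)\cdot\theta+s|\Pi z|^2-sp\cdot z-z\cdot\xi_p-2y\xi_v,\\
  \eta_z&=sX+\theta+sp+B(z)\theta,\\
  \eta_p&=\xi_p-\theta+sB(z)p-z\eta_v+B(\theta)p-y\theta.
\end{aligned}
\end{equation}
The choice $\xi=\nu$ gives \eqref{H2}. Moreover, $\na^2h_*=I+O(\rho)$.

We read from \eqref{4.eta} that $\eta_y=O(\rho[\xi])$ and that $\eta_z-sX$, $\eta_p$, $\eta_v$ are $O([\xi])$. The quantities $y\xi_z$, $y\eta_z$, and $p\cdot\xi_z$ are $O(\rho[\xi])$. Hence, $R\simeq0$. By the skew-symmetry of $B(z)$, the remaining terms in \eqref{4.h0} are
\begin{align*}
  s\eta_y&=s(\Pi z-p)\cdot\theta+s^2|\Pi z|^2-s^2p\cdot z-sz\cdot\xi_p-2sy\xi_v,\\
  sz\cdot\eta_p&\simeq sz\cdot\xi_p-sz\cdot\theta-s^2p\cdot X-s|z|^2\eta_v,\\
  sp\cdot\eta_z&\simeq s^2p\cdot X+sp\cdot\theta+s^2|p|^2,\\
  \xi_z\cdot\eta_z&=(\theta+sz)\cdot(\theta+sp),\\
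  \xi_p\cdot\eta_p&\simeq|\xi_p|^2-\xi_p\cdot\theta.
\end{align*}
Adding them gives
\begin{equation}\label{4.sum}
\begin{aligned}
  \xi^T\na^2h_0\,\eta
  &\simeq|\theta|^2+|\xi_p|^2+s^2|p|^2+s^2|\Pi z|^2
  +\theta\cdot(sp+s\Pi z-\xi_p)\\
  &\phantom{xx}-2sy\xi_v-s|z|^2\eta_v.
\end{aligned}
\end{equation}
Next,
\begin{align*}
  e^{-v}E_{h_*}=\xi^T\na^2h_0\,\eta+\eta_v\na h_0\cdot\xi
  +\xi_v\na h_0\cdot\eta+(1+h_0)\xi_v\eta_v.
\end{align*}
Here, $\na h_0\cdot\xi=sy+s|z|^2+O(\rho[\xi])$, and $\na h_0\cdot\eta=O(\rho[\xi])$ because $z\cdot X=0$. So the last three terms add up to $\eta_v^2+s|z|^2\eta_v+O(\rho[\xi]^2)$. Since $\eta_v^2-2sy\xi_v=\xi_v^2+s^2y^2$, we conclude from \eqref{4.sum} that
\begin{align*}
  e^{-v}E_{h_*}\simeq[\xi]^2+\theta\cdot(sp+s\Pi z-\xi_p)
  \ge\Big(1-\frac{\sqrt3}{2}\Big)[\xi]^2.
\end{align*}
This proves \eqref{H1} for small $\rho$.
\end{proof}

\subsection{Matrices in Laplacian form}

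Let $X$ be any polynomial vector field and $Q$ a scalar polynomial on $\R^m$. For $u=(y,z,p)\in\R^{2m+1}$, we define the components of $F$ by
\begin{equation}\label{4.lap}
\begin{aligned}
  F_y&=-z\cdot(p+X(z))-y\,p\cdot X(z)+\tfrac13y^3+y\big(|p|^2+Q(z)^2\big),\\
  F_z&=z+yX(z),\qquad F_p=p+X(z).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.lap}
There is an absolute constant $\rho>0$ with the following property. If $|X|$, $|\D X|$, $|Q|$, $|\na Q|\le\rho$ for $|z|\le\rho$, then $A=\D F$ is marginal on every simplex in $\{|u|\le\rho\}$, with $\alpha=0$, $N=(y,p,Q(z))$, and $h_*=h_0$.
\end{lemma}

\begin{proof}
Now $[\xi]^2=|\xi_z|^2+|\xi_p|^2+s^2|N|^2$. We have $\na^2h_0=I+O(\rho)$ and $A\nu=(|N|^2-p\cdot X,X,0)$, which gives \eqref{H2}. The components of $\eta=\D F\xi$ are
\begin{align*}
  \eta_z&=sX+\xi_z+y\D X\xi_z,\qquad \eta_p=\xi_p+\D X\xi_z,\\
  \eta_y&=-(p+X)\cdot\xi_z-z\cdot\eta_p-sp\cdot X+s|N|^2+y\,O(\rho[\xi]).
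\end{align*}
In particular, $\eta_y$, $y\xi_z$, and $y\eta_z$ are $O(\rho[\xi])$, so that $R\simeq0$. Furthermore,
\begin{align*}
  s(\eta_y+z\cdot\eta_p+p\cdot\eta_z)&\simeq s^2|N|^2-sX\cdot\xi_z,\\
  \xi_z\cdot\eta_z+\xi_p\cdot\eta_p&\simeq|\xi_z|^2+|\xi_p|^2+sX\cdot\xi_z.
\end{align*}
By \eqref{4.h0}, $E_{h_0}\simeq[\xi]^2$, and \eqref{H1} follows.
\end{proof}

\subsection{Realization of constrained flows}

A {\em constrained flow} $(W,Q,P)$ consists of a polynomial vector field $W$ on $\R^d$, a polynomial map $Q:\R^d\to\R^k$, and a rational polytope $P\subset\R^d$. A forward orbit of $W$ is {\em admissible} if it lies in $\overline P\cap\{Q=0\}$. An admissible orbit is {\em interior} if it stays in a compact subset of $P$. The flow is {\em quadratic} if the components of $Q$ are quadratic forms and $W(x)=B_0(x)x$, where $B_0(x)$ is skew-symmetric and linear in $x$.

\begin{theorem}[Realization]\label{thm.real}
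To every quadratic constrained flow, one can assign an affine matrix $A$. To every constrained flow for which $P$ is a simplex and $Q$ is scalar, one can assign a polynomial matrix $A=\D F$ with $n=2d+3$. In both cases, $A$ has the following properties on the standard simplex $\dom$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $W$ and $Q$ have no common zero in $P$ (respectively, in $\overline P$), then $A$ is positively stable in $\dom$ (respectively, in $\overline\dom$).
\item If there is an interior orbit, then $A$ has no weak entropy.
\item If there is no admissible orbit, then $A$ has a uniform entropy.
\end{enumerate}
The affine matrix has two further properties.
\begin{enumerate}[label=\rm(\roman*),start=4]
\item Let $\kappa$ be a surjective linear map with $\kappa W=0$. If there is no admissible orbit with $\kappa x\in\kappa(P)$, then $A$ has an entropy in $C^\infty(\overline\dom)$.
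\item If there is a nonconstant periodic interior orbit, then, for some $\bar u\in\R^n$, the equation $\dot u=A(u)(u-\bar u)$ has a nonconstant periodic solution in $\dom$.
\end{enumerate}
For rational data, $A$ is rational and can be computed. In the quadratic case, if $Q=Q^0+\tau Q^1$ for $0\le\tau\le1$, with rational $B_0$, $Q^0$, $Q^1$, then $A=A^0+\tau A^1$ with rational affine matrices $A^0$, $A^1$.
\end{theorem}

\begin{proof}
We fix a rational $\rho>0$ that is small enough for Lemmas \ref{lem.aff} and \ref{lem.lap}.

In the quadratic case, write $Q(x)=C(x)x$ with a matrix $C(x)$ that is linear in $x$. For $z=(x,x')\in\R^d\times\R^k$, let $\Pi z=(0,x')$ and
\begin{align*}
  B(z)=\begin{pmatrix}B_0(x)&-C(x)^T\\ C(x)&0\end{pmatrix},
  \quad\mbox{so that}\quad
  X(z)=\begin{pmatrix}W(x)-C(x)^Tx'\\ Q(x)\end{pmatrix}.
\end{align*}
After multiplying $B_0$ and $Q$ by a small positive rational number, which can be chosen independently of $\tau$, we have $|B(a)b|\le|a||b|$. The zero set of $N=(y,p,\Pi z)$ is the subspace with coordinates $(x,v)$. We append zero components to $Q$ until the dimension is large enough for Lemma \ref{lem.simplex}. That lemma and a dilation by a small rational $\lambda>0$ give a simplex $\dom_0\subset\{|u|\le\rho\}$ whose section by $\{N=0\}$ is $\lambda P\times(-\lambda,\lambda)$. Thus, $K=\lambda\overline P\times\{0\}$.

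An orbit of $X$ remains in $\{x'=0\}$ exactly when $\dot x=W(x)$ and $Q(x)=0$. By homogeneity, the forward orbits of $X$ in $K$ are therefore the curves $(\lambda x(\lambda t),0)$, where $x$ is an admissible orbit. In the situation of (iv), we extend $\kappa$ by $\kappa z=\kappa x$. Then $\kappa X=O(|x'|)$, and we take $U=\lambda\kappa(P)$. Proposition \ref{prop.crit} yields (i)--(iv) for the extension \eqref{3.ext} of the matrix \eqref{4.aff}. For (v), we take $r_0=c$ in \eqref{3.orbit} and note that $\widehat u-\widehat\xi$ is constant, since $\alpha=1$.

In the second case, we choose $\dom_0\subset\{|u|\le\rho\}\subset\R^{2d+1}$ such that its section by $\{y=0,\ p=0\}$ is $\lambda P$. We apply Lemma \ref{lem.lap} to $\eps W(z/\lambda)$ and $\eps Q(z/\lambda)$ with a small rational $\eps>0$. Then $K=\lambda(\overline P\cap\{Q=0\})$, and Proposition \ref{prop.crit} gives (i)--(iii).

In both cases, we finally map $\widehat\dom$ onto $\dom$ by a rational affine map. All steps are effective. The parameter $\tau$ enters only through $B$, on which \eqref{4.aff} depends affinely.
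\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Entropies and Diophantine equations}\label{sec.open}

A set $S\subset\N$ is recursively enumerable if some algorithm lists its elements. We write $1/S=\{1/k:k\in S\}$.

\begin{theorem}[Prescribed exceptional set]\label{thm.open}
Let $S\subset\N$ be recursively enumerable. There exist $n\in\N$ and rational affine $n\times n$ matrices $A^0(u)$, $A^1(u)$ such that, for all $\tau\in[0,1]$, the matrix $A_\tau=A^0+\tau A^1$ is positively stable in $\dom$ and
\begin{enumerate}[label=\rm(\roman*)]
\item if $\tau\notin1/S$, then $A_\tau$ has an entropy $h\in C^\infty(\overline\dom)$;
\item if $\tau\in1/S$, then $A_\tau$ has no weak entropy, and $\dot u=A_\tau(u)(u-\bar u)$ has a nonconstant periodic solution in $\dom$ for some $\bar u\in\R^n$.
\end{enumerate}
\end{theorem}

The use of trigonometric functions to single out integers goes back to Richardson \cite{Ric68}. Here, integrality is detected by one linear inequality between two oscillators.

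\begin{proof}
{\em Step 1: The constrained flow.}
By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat93}, $S$ is the projection of the set of positive integer zeros of an integer polynomial. Introducing new unknowns for the monomials, we obtain integer polynomials $q_1,\ldots,q_L$ of degree at most two such that
\begin{align*}
  S=\{n_1:(n_1,\ldots,n_k)\in\N^k,\ q_l(n_1,\ldots,n_k)=0\mbox{ for }l=1,\ldots,L\}.
\end{align*}
Let $x=(a,c,\omega,w)$ with $a,c\in\R$, $\omega=(\omega_0,\ldots,\omega_k)\in\R^{k+1}$, and $w=(w_0,\ldots,w_k)\in\C^{k+1}$. The field $W$ is given by
\begin{align*}
  \dot a=\dot c=0,\qquad\dot\omega_j=0,\qquad\dot w_j=\ii\omega_jw_j,
\end{align*}
the components of $Q$ are the quadratic forms
\begin{align*}
  |w_0|^2-a^2,\qquad\omega_0(\tau\omega_1-\omega_0),\qquad
  \omega_0^2\,q_l\Big(\frac{\omega_1}{\omega_0},\ldots,\frac{\omega_k}{\omega_0}\Big),
\end{align*}
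and the polytope $P$ is defined by
\begin{align}
  &0<c<a<1,\qquad0<\omega_j<1,\qquad|\re w_j|,\,|\im w_j|<1\quad(0\le j\le k),\nonumber\\
  &\re w_0+\re w_j<c\quad(1\le j\le k).\label{5.res}
\end{align}
This constrained flow is quadratic. At a zero of $Q$ in $P$, we have $\omega_0w_0\ne0$ and hence $W\ne0$. The matrices $A_\tau$ from Theorem \ref{thm.real} are therefore positively stable in $\dom$. The map $\kappa x=(a,c,\omega)$ satisfies $\kappa W=0$.

{\em Step 2: Proof of {\rm(i)}.}
Suppose that there is an admissible orbit with $\kappa x\in\kappa(P)$. Then $0<c<a$, and the numbers $n_j=\omega_j/\omega_0$ are positive. Since $|w_0|=a$, there is $t_0\ge0$ such that $w_0=a$ at all times $t_0+2\pi l/\omega_0$, $l=0,1,\ldots$. At these times, the closed form of \eqref{5.res} gives
\begin{align*}
  \re\big(w_j(t_0)e^{2\pi\ii ln_j}\big)\le c-a<0.
\end{align*}
If $n_j$ were not an integer, the averages of the left-hand side over $l$ would tend to zero. Hence, $n_1,\ldots,n_k\in\N$, and $Q=0$ shows that $n_1\in S$ and $\tau n_1=1$. So there is no such orbit for $\tau\notin1/S$, and Theorem \ref{thm.real} (iv) applies.

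{\em Step 3: Proof of {\rm(ii)}.}
Let $\tau=1/n_1$, where $(n_1,\ldots,n_k)\in\N^k$ is a common zero of the $q_l$. We choose $a=1/2$, a small $\omega_0>0$, and
\begin{align*}
  \omega_j=n_j\omega_0,\qquad w_0=\tfrac12e^{\ii\vartheta},\qquad
  w_j=-\delta e^{\ii n_j\vartheta},\qquad\vartheta=\omega_0t,
\end{align*}
where $0<\delta<\frac12\min_j(1-\cos(\pi/(2n_j)))$. Then
\begin{align*}
  \re w_0+\re w_j=\tfrac12\cos\vartheta-\delta\cos(n_j\vartheta)<\tfrac12.
\end{align*}
Indeed, this is clear if $\cos(n_j\vartheta)>0$, and otherwise $\cos\vartheta\le\cos(\pi/(2n_j))$. By periodicity, \eqref{5.res} holds for all $t$ with some $c\in(0,1/2)$. We have found a nonconstant periodic interior orbit, and Theorem \ref{thm.real} (ii) and (v) finish the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Uniform entropies and Turing machines}\label{sec.closed}

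The entropy production in Theorem \ref{thm.open} may degenerate at $\pa\dom$. We now show that the problem stays undecidable if such a degeneracy is excluded. A Turing machine is {\em mortal} if it halts from every configuration, that is, from every state and with every infinite tape content. Hooper \cite{Hoo66} proved that no algorithm decides whether a given Turing machine is mortal.

\begin{theorem}[Uniform entropies]\label{thm.closed}
There is an algorithm that assigns to each Turing machine a rational affine matrix $A$ and a rational polynomial map $F:\R^{29}\to\R^{29}$ such that $A$ and $\D F$ are positively stable on the respective closed simplices and
\begin{enumerate}[label=\rm(\roman*)]
\item if the machine is mortal, both matrices have a uniform entropy;
\item otherwise, neither matrix has a weak entropy.
\end{enumerate}
\end{theorem}

We need a polynomial flow on a compact set in which every trapped orbit performs an infinite computation. We store the tape in Cantor sets, as in \cite{Moo90}, and update two registers alternately, as in \cite{Bra95}. Hooper's theorem was applied to piecewise affine maps in \cite{BBKPT01}, and a related problem on trajectories is an intermediate step in \cite{SLL26}. A polynomial approximation of a smooth simulation would corrupt the distant tape cells. To avoid this, we perform the tape operations by analytic continuation, whose result depends only on the homotopy class of a path.

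\subsection{Stacks and monodromy}

A {\em stack machine} has finitely many states $q=1,2,\ldots$ and two stacks, each holding an infinite word in the letters $+$ and $-$. Depending on the triple $(q,a_1,a_2)$ of the state and the two top letters, it either halts or passes to a state $q'$. In the second case, it also removes the top letter, adds a letter, or does nothing on each stack, and we call the triple {\em active}.

Every Turing machine can be converted into a stack machine. The stacks hold the two halves of the tape, and blocks of a fixed length are read as tape symbols by means of a surjective code. One Turing step becomes a bounded number of stack steps. From an intermediate state, the stack machine halts or begins a new Turing step after a bounded time. Thus, the conversion preserves mortality and its negation.

Consider the complex differential equation
\begin{align}\label{6.ode}
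  (b^2-1)\frac{\dd w}{\dd b}=2\ii bw+1,\qquad b\in\C\setminus\{\pm1\}.
\end{align}
Continuation along a simple positive loop from $b=0$ around $\pm1$ acts on the value $w(0)$ by an affine map $f_\pm$.

\begin{lemma}\label{lem.mono}
The maps $f_\pm$ are contractions, and there is a closed disc $V$ such that $f_+(V)$ and $f_-(V)$ are disjoint and lie in the interior of $V$.
\end{lemma}

\begin{proof}
The homogeneous equation is solved by $(1-b^2)^{\ii}$, so both maps have the multiplier $e^{-2\pi}<1/3$. Suppose that they have the same fixed point. Then \eqref{6.ode} has a single-valued solution. This solution is rational, since the singular points $\pm1$, $\infty$ are regular. A pole of order $j\ge1$ at $\pm1$ would require $j=-\ii$, and a nonzero polynomial solution of degree $j$ would require $j=2\ii$. As $w=0$ is not a solution, we have a contradiction. Hence, the fixed points are distinct. We take for $V$ the disc whose center is their midpoint and whose radius is their distance.
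\end{proof}

The {\em address} of $w\in V$ is the maximal word $a_1a_2\ldots$ (possibly finite or empty) such that $w\in f_{a_1}\circ\cdots\circ f_{a_j}(V)$ for all $j$. Every infinite word is the address of exactly one point, and these points form a Cantor set $\mathcal C$ in the interior of $V$. The map $f_a$ adds the letter $a$ to the front of the address, and $f_a^{-1}$, applied on $f_a(V)$, removes it. So each active triple determines a step
\begin{align}\label{6.step}
  (q,w_1,w_2)\mapsto(q',g_1(w_1),g_2(w_2))\quad\mbox{for }w_i\in f_{a_i}(V),
\end{align}
where $g_1,g_2\in\{\mathrm{id},f_+,f_-,f_+^{-1},f_-^{-1}\}$. An infinite run of the machine gives an infinite sequence of steps \eqref{6.step} with $w_i\in\mathcal C$. Conversely, every infinite sequence of steps \eqref{6.step} gives an infinite run. Indeed, if we extend the initial addresses arbitrarily to infinite words, then the address of $w_i$ remains a prefix of the $i$th stack at every step.

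\subsection{A polynomial flow}

\begin{proposition}\label{prop.flow}
Given a stack machine, one can compute a polynomial vector field $Y$ on $\R^{12}$, a polynomial $G$, and a simplex $\Sigma$, all rational, with the following properties. The set $K_G=\{x\in\overline\Sigma:G(x)\ge0\}$ lies in $\Sigma$, contains a point with $G>0$, and contains no zero of $Y$. If the machine is mortal, $K_G$ contains no forward orbit of $Y$. Otherwise, some forward orbit stays in a compact subset of $K_G\cap\{G>0\}$.
\end{proposition}

\begin{proof}
{\em Step 1: Data that do not depend on the machine.}
For each of the five maps $g$ in \eqref{6.step}, we fix a $2\pi$-periodic $C^1$ curve $\gamma_g$ with $|\gamma_g|\le3$ and $|\gamma_g\pm1|\ge1/2$ that vanishes outside $[\pi,3\pi/2]+2\pi\Z$ and has the monodromy $g$. On $[\pi,3\pi/2]$, we take it to be piecewise polynomial in $\cos t$ with rational data. For $a=\pm$, we fix rational closed discs such that
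\begin{align*}
  f_a(\mathcal C)\subset V_a^1\subset V_a^2\subset V_a^3\subset f_a(V),
\end{align*}
where each set lies in the interior of the next one. Next, we fix a rational $\delta\in(0,1/12]$ so small that every solution $w(b)$ to \eqref{6.ode} on the unit disc has the following properties:
\begin{enumerate}[label=\rm(\alph*)]
\item if $w(b_0)\in V_a^2$ for some $|b_0|\le\delta$, then $w(b)\in V_a^3$ for all $|b|\le2\delta$;
\item if $w(0)\in f_a(\mathcal C)$, then $w(b)\in V_a^1$ for all $|b|\le\delta$.
\end{enumerate}
Let $R_0\in\N$ be a bound for all solutions with $w(0)\in V$, continued along any path with $|b(t)-\gamma_g(t)|\le2\delta$ for $0\le t\le2\pi$. Such a bound exists because the value at $b(t)$ arises from the value at $\gamma_g(t)$ by continuation within a disc of radius $2\delta$. We set $\eps=\delta/40$.

{\em Step 2: The vector field.}
The variables are a clock $c\in\C$, two registers $\ell,m\in\R$, and $b,w\in\C^2$. We write $t=\arg c$. We number the active triples and let $M\in\N$ bound both their number and the number of states. Choose continuous functions $I(m,w)$ and $J(\ell)$ with values in $[1,M]$, and a continuous function $\Gamma(\ell,t)\in\C^2$ that vanishes for $t\notin[\pi,3\pi/2]+2\pi\Z$, as follows. If the $j$th active triple is $(q,a_1,a_2)$ and its step is \eqref{6.step}, then
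\begin{align*}
  &I(m,w)=j&&\mbox{for }|m-q|\le\tfrac13,\ w_i\in V_{a_i}^3,\\
  &J(\ell)=q',\quad\Gamma(\ell,t)=(\dot\gamma_{g_1}(t),\dot\gamma_{g_2}(t))
  &&\mbox{for }|\ell-j|\le\tfrac13.
\end{align*}
With cutoffs built from distance functions, these functions can be written down explicitly, and they are semialgebraic over $\Q$ in the variables $(c,\ell,m,w)$. The functions
\begin{align*}
  \chi_1=32(M+1)\min\{-\cos t,\sin t\}^+,\qquad
  \chi_2=32(M+1)\min\{-\cos t,-\sin t\}^+
\end{align*}
are supported, modulo $2\pi$, in $[\pi/2,\pi]$ and $[\pi,3\pi/2]$, respectively. They satisfy
\begin{align}\label{6.chi}
  \exp\Big(-\int_0^{2\pi}\chi_i\dd t\Big)\le\frac{1}{16(M+1)}.
\end{align}
Consider the compact set
\begin{align*}
  \mathcal B=\big\{\tfrac12\le|c|\le2,\ 0\le\ell,m\le M+1,\
  |b_i|\le4,\ |b_i\pm1|\ge\tfrac14,\ |w_i|\le R_0+1\big\}.
\end{align*}
By the Weierstrass theorem, there is a rational polynomial map $\Psi$ whose components differ on $\mathcal B$ by less than $\eps$ from those of
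\begin{align*}
  \big(\chi_1(I(m,w)-\ell),\ \chi_2(J(\ell)-m),\ -\chi_1b+\Gamma(\ell,t)\big).
\end{align*}
We find $\Psi$ by testing all candidates with Tarski's method. Our system is
\begin{align}\label{6.sys}
  \dot c=\ii c,\qquad(\dot\ell,\dot m,\dot b)=\Psi,\qquad
  \dot w_i=\frac{2\ii b_iw_i+1}{b_i^2-1}\,\dot b_i,\quad i=1,2.
\end{align}
Multiplication by $|b_1^2-1|^2|b_2^2-1|^2$ turns the right-hand side into a rational polynomial field $Y$ without zeros in $\mathcal B$. In $\mathcal B$, the fields have the same forward orbits up to a change of time, so we argue with \eqref{6.sys}. Whatever the error in $\Psi$, the last equation states that $w_i(t)$ is the exact continuation of a solution to \eqref{6.ode} along $b_i(t)$. When $|b_i|<1$, we denote by $\widehat w_i$ the value at $0$ of the solution on the unit disc that passes through $(b_i,w_i)$. This value is constant in time as long as $|b_i|<1$.

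{\em Step 3: One revolution of the clock.}
We call a point {\em valid} if
\begin{align*}
  |m-q|\le\tfrac14,\qquad|b_i|\le\delta,\qquad w_i\in V_{a_i}^2\quad(i=1,2)
\end{align*}
for some active triple $(q,a_1,a_2)$. It is {\em strongly valid} if this holds with $\frac18$, $\delta/2$, $V^1_{a_i}$ in place of $\frac14$, $\delta$, $V^2_{a_i}$. Consider a solution that starts at $t=0$, with $c>0$, at a point of $\mathcal B$ that is valid for the $j$th triple. As long as the solution stays in $\mathcal B$, variation of constants and \eqref{6.chi} give the following estimates.

On $[0,\pi]$, we have $|m-q|\le\frac14+\pi\eps\le\frac13$ and $|b_i|\le\delta+\pi\eps\le2\delta$. By (a), both $w_i$ and $\widehat w_i$ lie in $V_{a_i}^3$, so that $I=j$. On $[\pi,5\pi/2]$, it follows first that
\begin{align*}
  |\ell-j|\le\tfrac1{16}+\tfrac52\pi\eps\le\tfrac18
  \quad\mbox{and then that}\quad
  |b_i-\gamma_{g_i}|\le\tfrac{\delta}{16}+\tfrac52\pi\eps\le\tfrac\delta2.
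\end{align*}
Thus, the path $b_i$, closed up within the unit disc, is homotopic to $\gamma_{g_i}$ in $\C\setminus\{\pm1\}$. On $[3\pi/2,5\pi/2]$, we obtain
\begin{align}\label{6.turn}
  |m-q'|\le\tfrac1{16}+\tfrac32\pi\eps\le\tfrac18,\qquad
  |b_i|\le\tfrac\delta2,\qquad\widehat w_i=g_i(\widehat w_i(0)).
\end{align}

{\em Step 4: The polynomial $G$.}
Let $\mathcal G$ be the compact set of all points that satisfy
\begin{align*}
  |c|=1,\quad\tfrac12\le\ell,m\le M+\tfrac12,\quad
  |b_i|\le\tfrac72,\quad|b_i\pm1|\ge\tfrac13,\quad|w_i|\le R_0
\end{align*}
and that are strongly valid or have $\re c\le0$. It is nonempty and lies in the interior of $\mathcal B$. Let $\mathcal H$ be the closure of the set of all points that lie outside $\mathcal B$, or have $c\in(0,\infty)$ and are not valid. The sets $\mathcal G$ and $\mathcal H$ are disjoint and semialgebraic over $\Q$. We choose a rational simplex $\Sigma\supset\mathcal B$. As in Step 2, we can compute a rational polynomial $G$ with $G>0$ on $\mathcal G$ and $G<0$ on $\mathcal H\cap\overline\Sigma$. Then $\mathcal G\subset K_G\subset\mathcal B$.

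{\em Step 5: Conclusion.}
A forward orbit in $K_G$ is valid whenever $c\in(0,\infty)$. By \eqref{6.turn}, the values of $(q,\widehat w_1,\widehat w_2)$ at these times form an infinite sequence of steps \eqref{6.step}. Hence, the machine is not mortal.

Conversely, let $(q,w_1,w_2)$ with $w_i\in\mathcal C$ represent a configuration with an infinite run. We start \eqref{6.sys} with these values of $w_i$ and with $c=1$, $\ell=1$, $m=q$, $b=0$. We claim that the solution stays in $\mathcal G$ as long as it stays in $\mathcal B$. By induction, Step 3 and (b) show that it is strongly valid whenever $\re c\ge0$. The distances of $\ell$ and $m$ from $[1,M]$ are at most $1/8$ at the start of each revolution and grow at most at the rate $\eps$, because $I$ and $J$ take values in $[1,M]$. The bounds for $b_i$ and $w_i$ follow from $|b_i-\gamma_{g_i}|\le2\delta\le1/6$. This proves the claim. Since $\mathcal G$ is a compact subset of the interior of $\mathcal B$, the solution stays in $\mathcal G$ for all $t\ge0$.
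\end{proof}

\subsection{Proof of Theorem \ref{thm.closed}}

We convert the Turing machine into a stack machine and apply Proposition \ref{prop.flow}.

{\em Step 1: Laplacian form.}
After an affine change of variables, $\Sigma$ is the standard simplex in $\R^{12}$. Since $K_G$ is a compact subset of $\Sigma$, we can scale $G$ such that $G<1-\sum_ix_i$ on $K_G$. Consider the constrained flow on $\R^{13}$ for which
\begin{align*}
  W(x,x_{13})=(Y,\,Y\cdot\na G)(x),\qquad Q(x,x_{13})=x_{13}-G(x),
\end{align*}
and $P$ is the standard simplex. The set $\overline P\cap\{Q=0\}$ is the graph of $G$ over $K_G$, and $W$ has no zero there. The admissible orbits are the lifts of the forward orbits of $Y$ in $K_G$. An orbit in a compact subset of $K_G\cap\{G>0\}$ lifts to an interior orbit. Theorem \ref{thm.real} provides $F$ with $n=2\cdot13+3=29$.

{\em Step 2: Affine form.}
We embed $Y$ in a norm-preserving quadratic field by passing to a sphere and taking tensor powers; compare \cite{Tor22}. After rescaling, $\Sigma\subset\{|x|<1/2\}$. For $\widetilde x=(x,a)$ in the unit sphere of $\R^{13}$, consider
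\begin{align}\label{6.sphere}
  \frac{\dd\widetilde x}{\dd t}=\Omega(x)\widetilde x,\qquad
  \Omega=\begin{pmatrix}0&Y\\-Y^T&0\end{pmatrix}.
\end{align}
Then $\dot x=aY(x)$, which is a time change of the flow of $Y$ for $a\ge1/2$. Let $L\ge1$ bound the degrees of $Y$ and $G$, and introduce the variables $\mathbf x=(\mathbf x_0,\ldots,\mathbf x_L)$ with $\mathbf x_j\in(\R^{13})^{\otimes j}$. For every polynomial $f(\widetilde x)$ of degree at most $L$, choose a linear function $f^\sharp(\mathbf x)$ with $f^\sharp(1,\widetilde x,\ldots,\widetilde x^{\otimes L})=f(\widetilde x)$, in such a way that $f\mapsto f^\sharp$ is linear and rational. The matrix $\Omega^\sharp(\mathbf x)$ is skew-symmetric. Let $B_0(\mathbf x)$ act on $(\R^{13})^{\otimes j}$ as the sum of the $j$ operators that apply $\Omega^\sharp(\mathbf x)$ to a single factor. Then $B_0(\mathbf x)$ is skew-symmetric and linear in $\mathbf x$. We set $W(\mathbf x)=B_0(\mathbf x)\mathbf x$ and let $Q$ consist of the quadratic forms
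\begin{align*}
  |\mathbf x_1|^2-\mathbf x_0^2,\qquad
  \mathbf x_0\mathbf x_{j+1}-\mathbf x_1\otimes\mathbf x_j\quad(1\le j<L).
\end{align*}
The polytope $P$ is defined by the conditions that $1/2<\mathbf x_0<1$, that all coordinates lie in $(-2,2)$, and that $f^\sharp>0$ for $f=G$, for $f=a-1/2$, and for the affine functions $f$ that define $\Sigma$. It is nonempty, since $G>0$ somewhere in $\Sigma$.

The set $\overline P\cap\{Q=0\}$ consists of the points $\mathbf x_0(1,\widetilde x,\ldots,\widetilde x^{\otimes L})$ with $1/2\le\mathbf x_0\le1$, $x\in K_G$, and $a=(1-|x|^2)^{1/2}$. At such points, $W$ keeps $\mathbf x_0$ constant and moves $\widetilde x$ according to \eqref{6.sphere}, with the speed multiplied by $\mathbf x_0$. Hence, $W$ has no zero on this set, and the admissible orbits correspond to the forward orbits of $Y$ in $K_G$. An orbit in a compact subset of $K_G\cap\{G>0\}$ gives an interior orbit with $\mathbf x_0=3/4$. Theorem \ref{thm.real} provides the affine matrix $A$. \qed

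%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Consequences}\label{sec.cons}

\subsection{Criteria and algorithms}

We fix a recursively enumerable set $S\subset\N$ that is not decidable, and we let $n$ and $A_\tau$ be given by Theorem \ref{thm.open}.

\begin{corollary}[Undecidability]\label{cor.open}
Consider the affine $n\times n$ matrices that are positively stable in $\dom$.
\begin{enumerate}[label=\rm(\roman*)]
\item The rational matrices that have an entropy do not form a recursively enumerable set. In particular, the existence of an entropy is undecidable.
\item The real matrices that have an entropy do not form a semialgebraic subset of the coefficient space.
\end{enumerate}
Both statements also hold for weak entropies.
\end{corollary}

\begin{proof}
The matrix $A_{1/k}$ has an entropy, or a weak entropy, if and only if $k\in\N\setminus S$, and this set is not recursively enumerable. This proves (i). If (ii) failed, the infinite discrete set $1/S$ would be a semialgebraic subset of $\R$, which is impossible.
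\end{proof}

By (i), no system of finite, mechanically checkable certificates can confirm the entropy structure of exactly those affine matrices that have one. For uniform entropies, such certificates exist, but their size cannot be predicted.

\begin{corollary}[Search for uniform entropies]\label{cor.closed}
Consider the rational polynomial matrices that are positively stable in $\overline\dom$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is an algorithm that stops if and only if the given matrix has a uniform entropy, and it then returns a polynomial one.
\item The existence of a uniform entropy is undecidable, and the least degree of a polynomial uniform entropy is not bounded by a computable function of the matrix.
\item The matrices without an entropy do not form a recursively enumerable set.
\end{enumerate}
Statements {\rm(ii)} and {\rm(iii)} hold already for affine matrices of arbitrary size, and for matrices $\D F$ with $n=29$.
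\end{corollary}

\begin{proof}
Rational polynomials are dense in $C^2(\overline\dom)$, and the uniform entropies form an open subset of this space. So it suffices to test the rational polynomials one after another with Tarski's method. This proves (i). The undecidability in (ii) follows from Theorem \ref{thm.closed} and Hooper's theorem. With a computable degree bound, we could quantify over the coefficients of $h$ and decide the problem by Tarski's method. Finally, (i) and Theorem \ref{thm.closed} show that the mortal machines are recursively enumerable. By Hooper's theorem, the remaining machines are not, which gives (iii).
\end{proof}

\subsection{Long-time behavior}

As in the Maxwell--Stefan equations, we now prescribe the gradients in terms of the fluxes:
\begin{align}\label{7.ms}
  \pa_tu+\diver J=0,\qquad\na u=-A_\tau(u)J\quad\mbox{on }\R^d/\Z^d,\ t>0.
\end{align}
This is \eqref{1.eq} with the positively stable matrix $A_\tau^{-1}$.

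\begin{corollary}[Convergence to equilibrium]\label{cor.time}
Let $d\ge1$ and $\tau\in[0,1]$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\tau\notin1/S$, every global classical solution to \eqref{7.ms} with values in a compact subset of $\dom$ converges exponentially in $L^2$ to its spatial mean.
\item If $\tau\in1/S$, then \eqref{7.ms} has a smooth nonconstant travelling wave with values in $\dom$ that is periodic in space and time.
\end{enumerate}
In particular, no algorithm decides from rational $\tau$ whether all solutions as in {\rm(i)} converge to constants.
\end{corollary}

\begin{proof}
(i) Let $h$ be an entropy of $A_\tau$. Since $(A_\tau\xi)^T\na^2hA_\tau^{-1}(A_\tau\xi)=\xi^T\na^2hA_\tau\xi$, it is an entropy of $A_\tau^{-1}$ too. Let $u_\infty$ be the mean of the solution, which is conserved. On the closed convex hull of the range of $u$, the Hessian of $h$ and the entropy production are uniformly positive definite. Thus, $H(t)=\int(h(u)-h(u_\infty))\dd x$ is comparable to $\|u-u_\infty\|_{L^2}^2$. Identity \eqref{1.ei} and the Poincar\'e inequality give $H'\le-c\|\na u\|_{L^2}^2\le-c'H$.

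(ii) Let $\gamma$ be the periodic solution to $\dot\gamma=A_\tau(\gamma)(\gamma-\bar u)$ from Theorem \ref{thm.open}, and let $T$ be its period. Set $u(x,t)=\gamma(Tx_1+T^2t)$. The only nonzero flux is the one in the direction $x_1$, and it equals $-TA_\tau(\gamma)^{-1}\dot\gamma=-T(\gamma-\bar u)$. Therefore, $\diver J=-T^2\dot\gamma=-\pa_tu$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
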